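\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Hilb}{\mathsf{Hilb}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BL}{\mathbb L}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
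\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CK}{\mathcal K}
\newcommand{\SE}{\mathscr E}
\newcommand{\SQ}{\mathscr Q}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathrm H}
\newcommand{\Mc}{\mathsf M_c}
\newcommand{\Zp}{\BZ_{(p)}}

\title{Motivic purity of Quot schemes on orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia proved that the Quot-to-Chow morphism of a vector bundle on a smooth surface sends the constant mixed Hodge module to a pure complex. We determine how far this extends to Voevodsky motives, to coefficients in a subring $\Lambda\subset\BQ$, and to orbifold surfaces. When the stacky points are isolated, the direct image on the $n$-th symmetric product is a relative Chow motive, for all bundles and all types of quotients, if and only if the stabilizers are cyclic and both $n!$ and their orders are invertible in $\Lambda$. In that case we decompose it explicitly. Along stacky curves, purity fails. As applications, we compute the Chow groups of $\Quot^n(\SE)$ over $\BZ[1/n!]$, and we show that for $r\geq2$ the compactly supported cohomology of $\Quot^n(\OO_{\BA^2}^{\oplus r})$ has $p$-torsion exactly for the primes $p\leq n$. In particular, this Quot scheme has no affine paving once $n,r\geq2$.
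\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Purity for Hilbert and Quot schemes}
Let $\SE$ be a vector bundle of rank $r$ on a smooth quasiprojective complex surface $S$, and let $\pi\colon\Quot^n(\SE)\to\Sym^n(S)$ be the Quot-to-Chow morphism. For $r=1$ this is a semismall resolution. G\"ottsche and Soergel \cite{GS} decomposed $\pi_*\BQ$ in that case, and de Cataldo and Migliorini \cite{dCM1,dCM2} lifted the decomposition to rational Chow motives. For $r,n\geq2$ the Quot scheme is singular, so the decomposition theorem does not apply. Nevertheless, Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia \cite[Thms.~A and B]{JKMRS} showed that $\pi_*\BQ$ is a pure complex of mixed Hodge modules and found its summands. This answered a question of Mozgovoy \cite{Moz}.

In rank $1$, purity is a consequence of smoothness. It therefore holds for motives, with integer coefficients, and on orbifold surfaces. In this paper we determine what remains of these three features in arbitrary rank.

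\subsection{Motivic purity}
An \emph{orbifold surface} $\CS$ is a connected, smooth, separated Deligne--Mumford stack of finite type and dimension $2$, with trivial generic stabilizer and quasiprojective coarse space $S$. Except in Section~\ref{sec:curves}, we assume that the set $\Sigma\subset S$ of stacky points is finite. The stabilizer $G_s\subset\GL_2$ of $s\in\Sigma$ is then \emph{small}: it acts freely on $\BA^2\setminus0$. Ordinary smooth surfaces are the case $\Sigma=\emptyset$.

Let $\SQ$ be a $0$-dimensional sheaf on $\CS$. Its stalk at $s\in\Sigma$ is a representation of $G_s$, which can be written uniquely as $\BC[G_s]^{\oplus a_s}\oplus\beta_s$ with $\beta_s$ not containing the regular representation. Put
\[
\pi(\SQ)=\sum_{x\notin\Sigma}\operatorname{length}(\SQ_x)[x]+\sum_{s\in\Sigma}a_s[s].
\]
If this cycle has degree $n$, we say that $\SQ$ has \emph{type} $(n,\beta)$, where $\beta=(\beta_s)_s$. The quotients of type $(n,\beta)$ of a vector bundle $\SE$ on $\CS$ form a scheme $\Quot^{n,\beta}(\SE)$, and $\pi\colon\Quot^{n,\beta}(\SE)\to\Sym^n(S)$ is proper. For a subring $\Lambda\subset\BQ$ we study the motive
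\[
\CF_{n,\beta,\SE}=\pi_*\Lambda_{\Quot^{n,\beta}(\SE)}\ \in\ \DM(\Sym^n(S),\Lambda).
\]
We omit $\beta$ when $\Sigma=\emptyset$. We call a motive \emph{pure} if it has weight $0$ for the Chow weight structure, that is, if it is a relative Chow motive.

\begin{thm}\label{thmA}
Let $\CS$ be an orbifold surface with isolated stacky points, let $n\geq1$, and let $\Lambda\subset\BQ$ be a subring. The following are equivalent.
\begin{enumerate}
\item The motive $\CF_{n,\beta,\SE}$ is pure for every vector bundle $\SE$ and every $\beta$.
\item Every stabilizer $G_s$ is cyclic, and $n!\prod_s|G_s|$ is invertible in $\Lambda$.
\end{enumerate}
If some $G_s$ is not cyclic, then \textup{(1)} fails even for mixed Hodge modules. If $\Sigma=\emptyset$ and $\SE$ is any bundle of rank at least $2$, then $\CF_{n,\SE}$ is pure if and only if $n!$ is invertible in $\Lambda$.
\end{thm}

The assumption that the stacky points are isolated cannot be removed. Hodge-theoretic purity fails in the local model of a general point of any stacky curve (Proposition~\ref{prop:curve}).

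\subsection{The motive of the Quot scheme}
Let $\tau=(\lambda,\mathbf a)$ consist of a partition $\lambda=(\lambda_1,\dots,\lambda_l)$, possibly empty, and a tuple $\mathbf a\in\BZ_{\geq0}^\Sigma$, with $|\lambda|+\sum_s a_s=n$. Define
\[
q_\tau\colon S^l\to\Sym^n(S),\qquad (x_i)\mapsto\sum_i\lambda_i[x_i]+\sum_sa_s[s].
\]
Let $\BL=\Lambda(-1)[-2]$, and put
\[
H_m=\bigoplus_{j=0}^{r-1}\BL^{r(m-1)+j},\qquad H_\lambda=H_{\lambda_1}\otimes\dots\otimes H_{\lambda_l}.
\]
The group $G_\lambda\subset\mathfrak S_l$ of permutations of equal parts acts on $S^l$ and on $H_\lambda$. Write $\mathsf P(X)=\sum_k\dim\HH^{2k}(X,\BQ)\,\mathsf q^k$, and let $Q^0_{s,a}$ be the projective scheme of quotients of $\SE$ supported at $s$ with stalk $\BC[G_s]^{\oplus a}\oplus\beta_s$. Define $N_{s,a}\in\BZ[\mathsf q]$ by
\begin{equation}\label{eq:N}
\sum_{a\geq0}N_{s,a}t^a=\Big(\sum_{a\geq0}\mathsf P(Q^0_{s,a})t^a\Big)\prod_{m\geq1}\prod_{j=0}^{r-1}\big(1-\mathsf q^{r(m-1)+j}t^m\big).
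\end{equation}

\begin{thm}\label{thmB}
Assume condition \textup{(2)} of Theorem~\ref{thmA}, and let $\SE$ have rank $r$. Then the $N_{s,a}$ with $a\leq n$ have nonnegative coefficients, and in $\DM(\Sym^n(S),\Lambda)$ there is an isomorphism
\[
\CF_{n,\beta,\SE}\simeq\bigoplus_{\tau=(\lambda,\mathbf a)}\big(q_{\tau*}\Lambda_{S^l}\otimes H_\lambda\big)^{G_\lambda}\otimes\bigotimes_{s\in\Sigma}N_{s,a_s}(\BL).
\]
\end{thm}

For $\Sigma=\emptyset$ and $\Lambda=\BQ$, the Hodge realization \cite{Tu} of these statements gives \cite[Thms.~A and B]{JKMRS}. Our proof does not use those theorems. For $r=1$ and $\beta=0$, a factorization of Betti numbers as in \eqref{eq:N} was proved by Gao \cite{Gao} for all small groups. There the moduli space is smooth, and the decomposition theorem applies.

\begin{cor}\label{corB}
Let $\SE$ be a bundle of rank $r$ on a smooth quasiprojective surface $S$, and let $\Lambda=\BZ[1/n!]$. Then
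\[
\CH_k(\Quot^n(\SE))\otimes\Lambda\simeq\bigoplus_{\lambda\vdash n}\Big(\CH_{k-r(n-l(\lambda))}\big(\BP(\SE)^{l(\lambda)}\big)\otimes\Lambda\Big)^{G_\lambda}.
\]
If $S$ is projective, then the motive of $\Quot^n(\SE)$ with coefficients in $\Lambda$ is a Chow motive.
\end{cor}

\subsection{Affine pavings}
The class of $\Quot_{n,r}=\Quot^n(\OO_{\BA^2}^{\oplus r})$ in the Grothendieck ring is a polynomial in $[\BA^1]$ with nonnegative coefficients \cite{Moz}. As noted in \cite[Sec.~1.3]{JKMRS}, this hints at an affine paving. There is none beyond the classical cases.

\begin{thm}\label{thmC}
Let $r\geq2$ and let $p$ be a prime. Then $\HH^*_c(\Quot_{n,r},\BZ)$ has nonzero $p$-torsion if and only if $p\leq n$. In particular, $\Quot_{n,r}$ has no affine paving for $n,r\geq2$.
\end{thm}

\subsection{Strategy of the proofs}
Following \cite{JKMRS}, who build on Braden--Mautner \cite{BM}, we use factorization to reduce to the deepest stratum, and we test that stratum on the quotients supported on a line. The argument in \cite{JKMRS} rests on the perverse t-structure and the weight filtration, which are not available for motives. Instead, we map $\CF_{n,\beta,\SE}$ to an explicit pure motive that agrees with it off the deepest stratum. After integration along the line, the connecting morphism lies in positive-codimension Chow groups of a point, so it vanishes. The gluing of pure motives in Section~\ref{sec:standard} is in the spirit of Wildeshaus \cite{Wi} and Juteau--Mautner--Williamson \cite{JMW}.

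For the converse, we find Chern classes that do not extend across the punctual locus. Our counterexamples at stacky points use bundles of sufficiently large rank. We do not classify the individual bundles for which purity survives at a noncyclic point.

\subsection*{Conventions}
Varieties are quasiprojective over $\BC$, and all Quot schemes and fibre products carry their reduced structure. Vector bundles have positive rank. An \emph{affine paving} is a finite filtration by closed subsets whose successive differences are affine spaces.

\section{Motives and weights}

\subsection{Review of the Chow weight structure}
Let $\DM(Y)$ be the category of constructible cdh-motives over $Y$ with coefficients in $\Lambda$ \cite{CD}. It is idempotent complete and has the six operations. It has a Betti realization commuting with $f^*$ and $f_!$ \cite{Ay}. For $a\colon Y\to\mathrm{pt}$ put $\Mc(Y)=a_!\Lambda_Y$. Then
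\begin{equation}\label{eq:chow}
\Hom(\Mc(Y),\BL^k)=\CH_k(Y)\otimes\Lambda.
\end{equation}
If $\rho$ is finite \'etale of degree $d$, the composite $\mathrm{id}\to\rho_*\rho^*\to\mathrm{id}$ is multiplication by $d$. So if $d\in\Lambda^\times$, every $\CF$ is a summand of $\rho_*\rho^*\CF$, and $\rho^*$ is conservative.

We use the following properties of the Chow weight structure \cite[Sec.~2]{BI}.
\begin{itemize}
\item[(W1)] The motives of weights $\leq0$, and those of weights $\geq0$, are stable under extensions, summands and $\otimes\,\BL^{\pm1}$. If $\CG$ has weights $\leq0$ and $\CF$ has weights $\geq0$, then $\Hom(\CG,\CF[1])=0$.
\item[(W2)] The motive $\Lambda_Y$ has weights $\leq0$. The functors $f^*,f_!$ preserve weights $\leq0$, and $f^!,f_*$ preserve weights $\geq0$.
\item[(W3)] Weights $\leq0$ are detected by $*$-restriction to the strata of a stratification, and weights $\geq0$ by $!$-restriction. In particular, both conditions are Zariski local.
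\item[(W4)] The pure motives are the summands of finite sums of motives $f_*\Lambda_X\otimes\BL^a$, with $X$ smooth and $f$ projective. Hence purity is preserved by $\boxtimes$, by smooth pullback and by enlarging $\Lambda$.
\end{itemize}

\begin{lemma}\label{lem:extend}
Let $i\colon Z\hookrightarrow Y$ be closed with complement $U$. If $\CG$ has weights $\leq0$ and $i^!\CF$ has weights $\geq0$, then every morphism $\CG|_U\to\CF|_U$ extends to $Y$.
\end{lemma}

\begin{proof}
By the localization triangle, the obstruction lies in $\Hom(i^*\CG,i^!\CF[1])=0$.
\end{proof}

\subsection{Split motives}
A motive on a smooth connected variety $B$ is \emph{split} if it is a finite sum of powers of $\BL$. On $B$ we have $\Hom(\BL^a,\BL^b)=\CH^{a-b}(B)\otimes\Lambda$. A morphism of split motives is therefore a block triangular matrix, and it is invertible if and only if its \emph{diagonal part} is. The diagonal part has entries in $\Lambda$, and it equals the map induced on the cohomology of any Betti stalk.

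If $X$ has an affine paving, then $\Mc(X)$ is an iterated extension of powers of $\BL$, so it is split by (W1).

\begin{lemma}\label{lem:split}
Let $B$ be smooth and connected.
\begin{enumerate}
\item A motive on $B$ which is Zariski locally split is split.
\item Let $\rho\colon B\to Z$ be a Galois \'etale cover with group $\Gamma$, where $|\Gamma|\in\Lambda^\times$. If $\rho^*\CK$ is a summand of a split motive, then $\CK\simeq(\rho_*\Lambda_B\otimes M)^\Gamma$, where $M=\bigoplus_aM_a\otimes\BL^a$ for finitely generated projective $\Lambda[\Gamma]$-modules $M_a$, almost all zero.
\end{enumerate}
In particular, a summand of a split motive is split.
\end{lemma}

We call $M$ as in (2) a \emph{graded $\Gamma$-module}.

\begin{proof}
(1) Such a motive $\CG$ is pure by (W3). Choose a split motive $T$ and an isomorphism $\CG\simeq T$ over a dense open set. It extends to a morphism $\CG\to T$ by Lemma~\ref{lem:extend}. On any open set where $\CG$ is split, the diagonal part of this morphism is constant and generically invertible. So the morphism is an isomorphism.

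(2) The motive $\CK$ is a summand of $\rho_*\rho^*\CK$, hence of some $T=\bigoplus_i\rho_*\BL^{a_i}$. We have $\Hom(\rho_*\BL^a,\rho_*\BL^b)=\bigoplus_\Gamma\CH^{a-b}(B)\otimes\Lambda$. Thus $\End(T)$ is the direct sum of a nilpotent ideal and a product of matrix rings over $\Lambda[\Gamma]$. Idempotents that are congruent modulo a nilpotent ideal are conjugate. So $\CK$ is the image of an idempotent in that product of matrix rings, which gives the stated form. The last assertion is the case $\Gamma=1$, since $\Lambda$ is a principal ideal domain.
\end{proof}

\section{Quot schemes and symmetric products}

\subsection{The orbifold Quot scheme}
Quot schemes of $\CS$ exist by Olsson--Starr \cite{OS}. The type is locally constant in flat families, because a free orbit in a chart $[\BA^2/G_s]$ carries the regular representation. Let $c\colon\CS\to S$ be the coarse space map. The support cycle of $c_*\SQ$ is $\pi(\SQ)+\sum_s\dim(\beta_s^{G_s})[s]$, and adding a fixed cycle is a closed immersion of symmetric products. So $\pi$ is a morphism, and it is proper by the valuative criterion. By (W2), the motive $\CF_{n,\beta,\SE}$ always has weights $\leq0$.

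A \emph{model} is the case $\CS=[\BA^2/G]$, $\SE=\OO\otimes W$, where $G$ is small, possibly trivial, and $W$ is a representation of dimension $r$. We write $Q_{n,\beta}(G,W)$ for its Quot scheme and $Q^0_{n,\beta}(G,W)$ for the fibre over $n[0]$. For $G=1$ these are $\Quot_{n,r}$ and the punctual Quot scheme $\Quot^0_{n,r}$.

\subsection{Stratification and factorization}
Put $Y=\Sym^n(S)$ and $S^\circ=S\setminus\Sigma$. For $\tau=(\lambda,\mathbf a)$, let $C_\tau\subset(S^\circ)^l$ be the space of tuples of distinct points. It is smooth and connected. The sets $Y_\tau=q_\tau(C_\tau)=C_\tau/G_\lambda$ stratify $Y$. The map $q_\tau$ is finite, its image $\overline{Y_\tau}$ is a union of strata, and $q_\tau^{-1}(Y_\tau)=C_\tau$. A model with $n\geq1$ has a unique closed stratum: the small diagonal $\BA^2$ if $G=1$, and the point $n[0]$ otherwise.

Let $W_s$ be the fibre of $\SE$ at $s$. The \emph{models attached to $\tau$} are the factors of
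\[
\pi'\colon\prod_i\Quot_{\lambda_i,r}\times\prod_sQ_{a_s,\beta_s}(G_s,W_s)\longrightarrow Y'=\prod_i\Sym^{\lambda_i}(\BA^2)\times\prod_s\Sym^{a_s}(\BA^2/G_s).
\]
Let $Z'\simeq(\BA^2)^l$ be the product of the closed strata of the factors of $Y'$. The next lemma combines factorization, as in \cite[Sec.~3]{JKMRS}, with the \'etale invariance of Quot schemes of points \cite[App.~A]{BR}.

\begin{lemma}\label{lem:local}
Every point of $C_\tau$ has a Zariski neighbourhood $C$ with an immersion $C\hookrightarrow A$ and \'etale maps $u\colon A\to Y$ and $u'\colon A\to Y'$ such that $u|_C=q_\tau$, $u'(C)\subset Z'$, and the base changes of $\pi$ and $\pi'$ to $A$ are isomorphic.
\end{lemma}

\begin{proof}
Let $(x_i)\in C_\tau$. Choose open sets $x_i\in U_i\subset S^\circ$ which trivialize $\SE$ and have \'etale maps to $\BA^2$. For each $s$, choose a common \'etale neighbourhood $(U_s,o)$ of $(S,s)$ and $(\BA^2/G_s,0)$ over which $(\CS,\SE)$ agrees with the model $(G_s,W_s)$. This exists because $G_s$ is linearly reductive. After shrinking, $o$ is the only point of $U_s$ over $\Sigma$ and the only one over $0$.

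Let $A\subset\prod_i\Sym^{\lambda_i}(U_i)\times\prod_s\Sym^{a_s}(U_s)$ be the open set of tuples of cycles such that the disjoint union of their supports injects into $S$, and each support injects into its model surface. The pushforward maps $u$ and $u'$ are \'etale on $A$. A family of $0$-dimensional quotients splits uniquely along disjoint supports, and depends only on the formal neighbourhood of its support. Hence both base changes are the restriction to $A$ of the product of the Quot schemes of the charts. Take $C=C_\tau\cap\prod_iU_i$.
\end{proof}

\begin{corollary}\label{cor:local}
If $|G_\lambda|\in\Lambda^\times$ and the motives of all models attached to $\tau$ are pure, then the $!$-restriction of $\CF_{n,\beta,\SE}$ to $Y_\tau$ has weights $\geq0$.
\end{corollary}

\begin{proof}
By base change and (W4), the motive $u^!\CF_{n,\beta,\SE}=u^*\CF_{n,\beta,\SE}=u'^*\pi'_*\Lambda$ is pure. By (W2) and (W3), the $!$-pullback of $\CF_{n,\beta,\SE}$ to $C_\tau$ has weights $\geq0$. The $!$-restriction to $Y_\tau$ is a summand of its pushforward along $C_\tau\to Y_\tau$.
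\end{proof}

\subsection{Quiver models and pavings}
Consider a model with $G$ cyclic, and diagonalize $G$. Let $\ell\simeq\BA^1$ be the image of the $x$-axis in $\BA^2/G$, and let $L\subset\Sym^n(\BA^2/G)$ be the closed set of cycles supported on $\ell$. The next proof is the usual Bia{\l}ynicki-Birula argument for nilpotent and semi-nilpotent quiver varieties; compare \cite{NY,BSV}.

\begin{proposition}\label{prop:paving}
If $G$ is cyclic, then $\pi^{-1}(L)$ and $Q^0_{n,\beta}(G,W)$ have affine pavings.
\end{proposition}

\begin{proof}
Let $V=\BC[G]^{\oplus n}\oplus\beta$ and $d=\dim V$. Let $\mathfrak M$ be the smooth quasiprojective variety of tuples $(X_1,X_2,I,J)$ modulo $\GL(V)$, where $X_i\in\End(V)$, $I\colon W\to V$, $J\colon V\to W$, $[X_1,X_2]+IJ=0$, and the image of $I$ generates $V$ under $X_1,X_2$. Then $\Quot_{d,r}=\{J=0\}$. The torus $T=\mathbb G_m^2\times\mathbb G_m^r$ acts by
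\[
(X_1,X_2,I,J)\mapsto(t_1X_1,\ t_2X_2,\ Ie^{-1},\ t_1t_2eJ),
\]
with finitely many fixed points \cite{NY}. In a basis of eigenvectors of $W$, the group $G$ acts through $T$. Let $\mathfrak M'\subset\mathfrak M^G$ be the open and closed part where the tautological fibre is isomorphic to $V$ as a representation. It is smooth and $T$-stable, and $Q_{n,\beta}(G,W)=\mathfrak M'\cap\{J=0\}$.

Choose a generic cocharacter $(a,b,c_1,\dots,c_r)$ of $T$ with $b<-d|a|-\max_{i,j}|c_i-c_j|$. Suppose that $z\in\mathfrak M'$ has a limit as $t\to0$. For a word $w$ of length less than $d$, the entries of $Jw(X_1,X_2)I$ scale by negative powers of $t$, so they vanish at $z$. The images of these $w(X_1,X_2)I$ span $V$, so $J=0$. The same argument applied to traces shows that $X_2$ is nilpotent, and that $X_1$ is nilpotent if $a<0$. Conversely, a quotient has a limit whenever its cycle has one, because $\pi$ is proper.

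The set of points with a limit is therefore $\pi^{-1}(L)$ if $a>0$, and $Q^0_{n,\beta}(G,W)$ if $a<0$. In either case it is paved by the attracting cells of $\mathfrak M'$.
\end{proof}

\begin{corollary}\label{cor:split}
If all $G_s$ are cyclic, then the pullback of $\CF_{n,\beta,\SE}$ to each $C_\tau$ is split.
\end{corollary}

\begin{proof}
By translation, $\pi'$ is a trivial fibration over $Z'$. Its fibre is projective, and is paved by Proposition~\ref{prop:paving}. Now apply Lemmas~\ref{lem:local} and \ref{lem:split}(1).
\end{proof}

\section{Motivic purity}\label{sec:purity}

In this section and the next, all $G_s$ are cyclic and $n!\prod_s|G_s|\in\Lambda^\times$.

\subsection{Standard motives}\label{sec:standard}
For a graded $G_\lambda$-module $M$, put
\[
\CP_\tau(M)=(q_{\tau*}\Lambda_{S^l}\otimes M)^{G_\lambda}\in\DM(Y).
\]
If $U\subset Y$ is an open union of strata, a motive is \emph{$U$-standard} if it has the form $\bigoplus_{Y_\tau\subset U}\CP_\tau(M_\tau)$.

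\begin{lemma}\label{lem:standard}
Let $U\subset V$ be open unions of strata, and let $\CP$ be $U$-standard.
\begin{enumerate}
\item $\CP$ is pure, and its pullback to every $C_\sigma$ is split.
\item An endomorphism of $\CP|_V$ which is the identity on $U$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\colon\BA^2\to\BA^2/G_s$ be the quotient map. The morphism $\Lambda\to(f_*\Lambda)^{G_s}$ is an isomorphism, as one checks at $0$ and after pullback to $\BA^2\setminus0$. So $\Lambda_{\BA^2/G_s}$ is pure. The costalk of $\Lambda_S$ at $s$ can be computed in this chart, so $\Lambda_S$ is pure by (W3). By (W4) and (W2), so is $\CP$.

The fibre product $C_\sigma\times_YS^l$ is a finite disjoint union of copies of $C_\sigma$, since each coordinate must be one of the distinct points of the cycle. The pullback of $\CP$ to $C_\sigma$ is thus a summand of a split motive, and so is split.

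(2) The Betti cohomology sheaves of $\CP$ are summands of sums of sheaves $q_{\tau*}\Lambda$ with $q_\tau^{-1}(U)$ dense in $S^l$. A local section of such a sheaf is determined by its restriction to $U$. Our endomorphism therefore induces the identity on all cohomology sheaves. On each $C_\sigma$ with $Y_\sigma\subset V$, its diagonal part is then the identity, so it is invertible there. The pullbacks to these $C_\sigma$ are jointly conservative.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $V\subset Y$ be an open union of strata. Let $\CF\in\DM(V)$ be pure, with split pullback to $C_\tau$ for all $Y_\tau\subset V$. Then $\CF$ is the restriction of a $V$-standard motive.
\end{proposition}

\begin{proof}
We induct on the number of strata in $V$. Let $i\colon Y_\tau\hookrightarrow V$ be a closed stratum with complement $U$. By induction, $\CF|_U\simeq\CP|_U$ with $\CP$ a $U$-standard motive. By Lemma~\ref{lem:extend}, this isomorphism and its inverse extend to $\phi\colon\CF\to\CP|_V$ and $\psi\colon\CP|_V\to\CF$. By Lemma~\ref{lem:standard}(2), $\phi\psi$ is invertible. Hence $\CF\simeq\CP|_V\oplus i_*\CK$ for some $\CK$. The pullback of $\CK$ to $C_\tau$ is a summand of a split motive, so Lemma~\ref{lem:split}(2) gives $i_*\CK\simeq\CP_\tau(M)|_V$ for some $M$.
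\end{proof}

\subsection{Purity of $\CF_{n,\beta,\SE}$}
We now prove the implication (2)$\Rightarrow$(1) of Theorem~\ref{thmA}.

\begin{theorem}\label{thm:pure}
The motive $\CF=\CF_{n,\beta,\SE}$ is pure.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:local} and (W3), it suffices to treat models. We treat first $G=1$ and then $G\neq1$, each time by induction on $n$. The case $n=0$ follows from Proposition~\ref{prop:paving}. For $n\geq1$, let $i\colon Z\hookrightarrow Y$ be the closed stratum and let $U$ be its complement.

The models attached to strata of $U$ have already been treated, so $\CF|_U$ is pure by Corollary~\ref{cor:local}. By Corollary~\ref{cor:split} and Proposition~\ref{prop:structure}, we have $\CF|_U\simeq\CP|_U$ for a $U$-standard motive $\CP$. Since $\CF$ has weights $\leq0$ and $\CP$ is pure, this extends to a morphism $\CF\to\CP$. We obtain a distinguished triangle
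\begin{equation}\label{eq:triangle}
i_*\CK\longrightarrow\CF\longrightarrow\CP\xrightarrow{\ \delta\ }i_*\CK[1].
\end{equation}
Here $\CK$ is the fibre of the morphism $i^*\CF\to i^*\CP$ of split motives on the affine space $Z$. By homotopy invariance, $\CK$ is the pullback of some $\CK_0\in\DM(\mathrm{pt})$. It suffices to show that $\CK_0$ is pure.

Let $a\colon L\to\mathrm{pt}$ and put $\Phi(\CG)=a_!(\CG|_L)$. We have $L\cap Z\simeq\BA^d$, where $d=1$ if $G=1$ and $d=0$ otherwise. Thus
\[
\Phi(i_*\CK)=\CK_0\otimes\BL^d,\qquad\Phi(\CF)=\Mc(\pi^{-1}(L)),
\]
and the second motive is split by Proposition~\ref{prop:paving}.

We claim that $\Phi(\delta)=0$. By adjunction, $\delta$ factors through the unit $\CP\to i_*i^*\CP$. By naturality, it is enough to show that $\Phi$ kills this unit for $q_{\tau*}\Lambda$ whenever $Y_\tau\subset U$. For such $\tau$, the length $l$ of $\lambda$ satisfies $l>d$. Moreover,
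\[
q_\tau^{-1}(L)=\ell^{\,l}\simeq\BA^l,\qquad q_\tau^{-1}(L\cap Z)\simeq\BA^d.
\]
So the morphism in question lies in $\Hom(\BL^l,\BL^d)=\CH^{l-d}(\mathrm{pt})\otimes\Lambda=0$. This proves the claim.

Applying $\Phi$ to \eqref{eq:triangle}, we find that $\CK_0\otimes\BL^d$ is a summand of the split motive $\Phi(\CF)$. Hence $\CK_0$ is pure.
\end{proof}

\section{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thm:pure}, Corollary~\ref{cor:split} and Proposition~\ref{prop:structure}, we have $\CF_{n,\beta,\SE}\simeq\bigoplus_\tau\CP_\tau(M_\tau)$. The group $G_\lambda$ is a product of symmetric groups, and its order is invertible in $\Lambda$. So $\Lambda[G_\lambda]$ is a product of matrix rings over $\Lambda$, and $M_\tau$ is determined by its graded character.

For $\sigma=(\mu,\mathbf b)$, the rational Betti cohomology sheaves of $\CP_\tau(M)$ along $Y_\sigma$ form a graded representation of $G_\mu$. This representation is additive in $M$. It vanishes unless $Y_\sigma\subset\overline{Y_\tau}$, and it equals $M\otimes\BQ$ if $\sigma=\tau$. Therefore the map sending a family of virtual graded characters $(M_\tau)$ to the stalk characters of $\bigoplus_\tau\CP_\tau(M_\tau)$ is unitriangular, hence injective. We check that the virtual characters
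\[
M'_\tau=H_\lambda\cdot\prod_sN_{s,a_s}
\]
give the stalks of $\CF_{n,\beta,\SE}$.

Fix $y=\sum_i\mu_i[x_i]+\sum_sb_s[s]\in Y_\sigma$. Over $S^\circ$, the punctual Quot schemes form Zariski locally trivial fibrations, so their cohomology local systems are constant. The stalk of $\CF_{n,\beta,\SE}$ at $y$ is therefore
\begin{equation}\label{eq:stalk1}
\bigotimes_i\HH^*(\Quot^0_{\mu_i,r})\otimes\bigotimes_s\HH^*(Q^0_{s,b_s}),
\end{equation}
with $G_\mu$ permuting the first group of factors. All this cohomology is even by Proposition~\ref{prop:paving}.

A point of $q_\tau^{-1}(y)$ distributes the parts of $\lambda$ among the points of $y$. Let $\bigoplus_kA_k$ be the symmetric algebra on the graded vector space $\bigoplus_mH_m$, where $H_m$ is placed in $A_m$. Summing over $\tau$ and taking invariants, the family $(M'_\tau)$ gives the stalk
\begin{equation}\label{eq:stalk2}
\bigotimes_iA_{\mu_i}\otimes\bigotimes_s\Big(\sum_{a\leq b_s}A_{b_s-a}\cdot N_{s,a}\Big),
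\end{equation}
again with the permutation action. By \cite[Cor.~3.10]{NY}, see also \cite{Moz},
\[
\sum_k\mathsf P(\Quot^0_{k,r})t^k=\prod_{m\geq1}\prod_{j=0}^{r-1}\big(1-\mathsf q^{r(m-1)+j}t^m\big)^{-1}.
\]
Hence $\HH^*(\Quot^0_{k,r})\simeq A_k$. Together with \eqref{eq:N}, this shows that \eqref{eq:stalk1} and \eqref{eq:stalk2} have the same character. Thus $M_\tau=M'_\tau$ for all $\tau$. Applied to the closed stratum of the model $Q_{a,\beta_s}(G_s,W_s)$, this identity shows that $N_{s,a}$ has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The projective bundle formula gives $\Mc(S)\otimes H_m\simeq\Mc(\BP(\SE))\otimes\BL^{r(m-1)}$. Pushing Theorem~\ref{thmB} forward to a point, we get
\[
\Mc(\Quot^n(\SE))\simeq\bigoplus_{\lambda\vdash n}\Mc\big(\BP(\SE)^{l(\lambda)}\big)^{G_\lambda}\otimes\BL^{r(n-l(\lambda))}.
\]
Both assertions follow, the first by \eqref{eq:chow}.
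\end{proof}

\section{Obstructions to purity}

The stabilizers and the ring $\Lambda\subset\BQ$ are now arbitrary. We first pass from a surface to its models.

\begin{lemma}\label{lem:descent}
Suppose that $\CF_{n,\beta,\SE}$ is pure. Let $\tau$ be such that all models attached to $\tau$, except one, are $\Quot_{1,r}$ or a point. Let $\CF'$ be the motive of the remaining model, and let $i$ be the inclusion of its closed stratum. Then $i^!\CF'$ has weights $\geq0$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:local}, let $g$ be the smooth map from $A$ to the base of the remaining model. Since $\Quot_{1,r}=\BA^2\times\BP^{r-1}$, the motive $g^*\CF'$ is a summand of $u^*\CF_{n,\beta,\SE}$, so it is pure. Its costalk at a closed point $z\in C$ has weights $\geq0$. Up to a power of $\BL$, this is the costalk of $i^!\CF'$ at $g(z)$. This suffices, because $i^!\CF'$ is pulled back from a point: either the closed stratum is a point, or the whole model is a product with $\BA^2$ via the barycentre.
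\end{proof}

\subsection{Stabilizers}
For any finite $G\subset\GL_2$ and representations $V$ and $W$, let $Q(V,W)$ be the scheme of $G$-equivariant quotients of $\OO_{\BA^2}\otimes W$ whose space of sections is isomorphic to $V$. Let $Q^0(V,W)$ be the locus of quotients supported at $0$. Write $v_\rho$ and $w_\rho$ for the multiplicities of an irreducible representation $\rho$ in $V$ and $W$. The following is a cohomological, equivariant version of the stabilization argument in \cite[Sec.~6.3]{JKMRS}.

\begin{lemma}\label{lem:stable}
Let $c\geq1$, and suppose that $w_\rho\geq v_\rho+c-1$ for all $\rho$. Put $\Gamma=\prod_\rho\GL_{v_\rho}$. Then the cohomology of $Q(V,W)$ and of $Q^0(V,W)$ agrees with $\HH^*(B\Gamma,\Lambda)$ in degrees $\leq2c-2$.
\end{lemma}

\begin{proof}
Let $R$ be the cone of $G$-equivariant $\BC[x,y]$-module structures on $V$, nilpotent ones in the case of $Q^0$. Let $E=R\times\Hom_G(W,V)$ and $h=\dim\Hom_G(W,V)$. Our scheme is the free quotient $(E\setminus D)/\Gamma$, where $\iota\colon D\hookrightarrow E$ is the closed set on which $W$ does not generate $V$.

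The fibres of $f\colon D\to R$ consist of nonsurjective linear maps, so they have dimension at most $h-c$. Therefore $\iota^!\Lambda_E=f^!\Lambda_R[-2h]$ is concentrated in degrees $\geq2c$. It follows that $\HH^k_\Gamma(E)\to\HH^k_\Gamma(E\setminus D)$ is an isomorphism for $k\leq2c-2$. Finally, $E$ is equivariantly contractible.
\end{proof}

\begin{proposition}\label{prop:group}
Let $G\neq1$ be small, and suppose that $w_\rho\geq\dim\rho+2$ for all $\rho$. Let $\beta$ be the sum of all irreducible representations if $G$ is nonabelian, and of all nontrivial ones if $G$ is abelian. Let $\CF$ be the motive of $Q=Q_{1,\beta}(G,W)$ on $X=\BA^2/G$. If the costalk of $\CF$ at $0$ has weights $\geq0$, then $G$ is cyclic and $|G|\in\Lambda^\times$.
\end{proposition}

\begin{proof}
In both cases $\beta$ does not contain $\BC[G]$, so $Q=Q(\BC[G]\oplus\beta,W)$. Let $k$ be the number of irreducible representations of $G$, and let $b$ be the number of summands of $\beta$. Lemma~\ref{lem:stable} with $c=2$ gives $\HH^2(Q,\Lambda)=\Lambda^k$.

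Over $X^*=X\setminus0$ we have $Q^*=\pi^{-1}(X^*)=\BP(\SE|_{X^*})\times Q_{0,\beta}(G,W)$. Requiring $x$ and $y$ to act by zero in the second factor gives a subvariety
\[
D=\BP(\SE|_{X^*})\times\prod_{\rho\subset\beta}\BP^{w_\rho-1}\subset Q^*.
\]
The space $X^*$ is homotopy equivalent to $S^3/G$, so $\HH^2(X^*,\BZ)$ is the character group $\widehat G$. Therefore
\[
\HH^2(D,\Lambda)=\Lambda^{b+1}\oplus(\widehat G\otimes\Lambda).
\]
This group is generated by first Chern classes of algebraic line bundles on $Q^*$: the bundle $\OO_{\BP(\SE)}(1)$, the $b$ tautological line bundles on $Q_{0,\beta}(G,W)$, and the line bundles associated with characters of $G$.

Each such Chern class is a morphism $\BL\to\CF|_{X^*}$, and it extends to $X$ by Lemma~\ref{lem:extend}. So $\Lambda^k$ surjects onto $\Lambda^{b+1}\oplus(\widehat G\otimes\Lambda)$. If $G$ is nonabelian, then $b=k$ and this is impossible. If $G$ is abelian, then $b+1=k$, which forces $\widehat G\otimes\Lambda=0$, that is, $|G|\in\Lambda^\times$. A small abelian group is cyclic, because it acts faithfully on an eigenline.
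\end{proof}

\subsection{Stacky curves}\label{sec:curves}
At a general point of a stacky curve, an orbifold surface is \'etale locally $[\BA^2/\mu_k]$, where $k\geq2$ and $\zeta\cdot(x,y)=(x,\zeta y)$.

\begin{proposition}\label{prop:curve}
For this action, let $V=W=\BC[\mu_k]$, and let $\pi\colon Q(V,W)\to\Sym^k(\BA^2)$ be the support map. The complex of mixed Hodge modules $\pi_*\BQ$ is not pure on any neighbourhood of $k[0]$.
\end{proposition}

\begin{proof}
The image of $\pi$ has two irreducible components: the set $B_1$ of cycles on the $x$-axis, and the set $B_2$ of cycles $\sum_\zeta[(x,\zeta y)]$. Both contain $k[0]$. A pure complex is a direct sum of shifted intersection complexes of simple local systems \cite{Sa}. Near a general point of $B_j$, the sheaf $R^0\pi_*\BQ$ contains the constant sheaf. So if $\pi_*\BQ$ were pure, it would have the summand $\mathrm{IC}_{B_1}[-\dim B_1]\oplus\mathrm{IC}_{B_2}[-\dim B_2]$. Each term has nonzero stalk in degree $0$ at $k[0]$. Hence $Q^0(V,W)$ would be disconnected, contradicting Lemma~\ref{lem:stable} with $c=1$.
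\end{proof}

\subsection{Small primes}
Fix a prime $p$ and $r\geq2$. Let $Y=\Sym^p(\BA^2)$, with small diagonal $i\colon Z\hookrightarrow Y$, complement $U=Y\setminus Z$ and open stratum $U^\circ$. Let $Q=\Quot_{p,r}$, and write $Q^*$ and $Q^\circ$ for the preimages of $U$ and $U^\circ$. Cohomology has coefficients in $\Zp$ unless stated otherwise. Let $\eta^\circ\in\HH^{2p-2}(U^\circ)$ be the Chern class $c_{p-1}$ of the bundle associated with the permutation representation of $\mathfrak S_p$.

\begin{lemma}\label{lem:p}
\begin{enumerate}
\item The class $\pi^*\eta^\circ\in\HH^{2p-2}(Q^\circ)$ is nonzero.
\item A class in $\HH^{2p-2}(Q)$ whose restriction to $Q^*$ is torsion is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A surjection $\OO^{\oplus r}\to\OO$ gives a section of $\pi$ over $U^\circ$, so it suffices to show that $\eta^\circ\neq0$. Let $F$ be the ordered configuration space of $p$ points in $\BC^2$. A theorem of F.~Cohen \cite{Co}, see also \cite{BLZ}, says that $\HH^j(\BZ/p,\mathbb F_p)\to\HH^j(F/(\BZ/p),\mathbb F_p)$ is injective for $j\leq3(p-1)$. The pullback of $\eta^\circ$ is the image of $c_{p-1}$ of the regular representation of $\BZ/p$. This class equals $(p-1)!\,v^{p-1}\neq0$, where $v$ generates $\HH^2(\BZ/p,\mathbb F_p)$.

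(2) Scaling contracts $Y$ to $p[0]$, and $\pi$ is proper and equivariant. So $\HH^*(Q)=\HH^*(\Quot^0_{p,r})$, which is torsion-free by Proposition~\ref{prop:paving}. It remains to prove that $\HH^{2p-2}(Q,\BQ)\to\HH^{2p-2}(Q^*,\BQ)$ is injective. We use Theorem~\ref{thmB} with $\Lambda=\BQ$. Restriction is injective on the summands with $\lambda\neq(p)$, because $\HH^*(\BA^{2l},\BQ)$ injects into the cohomology of any nonempty open subset. The summand with $\lambda=(p)$ lies in degrees $\geq2r(p-1)>2p-2$.
\end{proof}

\begin{proposition}\label{prop:p}
\begin{enumerate}
\item The group $\HH_c^{2p+3}(Q,\Zp)$ has nonzero torsion.
\item For $\Lambda=\Zp$, the motive $i^!\pi_*\Lambda_Q$ does not have weights $\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\widetilde U\subset(\BA^2)^p$ be the preimage of $U$. The stabilizers of $\mathfrak S_p$ on $\widetilde U$ have order prime to $p$, so $\HH^*(U)=\HH^*_{\mathfrak S_p}(\widetilde U)$. Hence $\eta^\circ$ extends to a class $\xi\in\HH^{2p-2}(U)$ which comes from $B\mathfrak S_p$, and is therefore torsion. By Lemma~\ref{lem:p}, the class $\pi^*\xi$ is nonzero and does not extend to $Q$. Its coboundary is a nonzero torsion class in $\HH^{2p-1}(Q,Q^*)$.

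Write $Q=\BA^2\times Q'$, where $Q'$ is the locus with barycentre $0$. By the scaling action,
\[
\HH^{2p-1}(Q,Q^*)=\HH^{2p-1}(Q',Q'\setminus\Quot^0_{p,r})=\HH^{2p-1}_c(Q')=\HH_c^{2p+3}(Q).
\]

(2) Suppose that it does, and put $\CF=\pi_*\Lambda_Q$. For $\lambda\neq(p),(1^p)$, all parts of $\lambda$ are smaller than $p$, and $|G_\lambda|\in\Lambda^\times$. By Theorem~\ref{thm:pure}, Corollary~\ref{cor:local} and (W3), the $!$-restriction of $\CF$ to $Y\setminus U^\circ$ then has weights $\geq0$.

Let $\CG$ be the direct image of $\Lambda$ along $\Hilb^p(\BA^2)\to Y$, so that $\CG|_{U^\circ}=\Lambda$. By Lemma~\ref{lem:extend}, the unit $\Lambda\to\CF|_{U^\circ}$ extends to a morphism $\theta\colon\CG\to\CF$. Let $\eta=c_{p-1}(\OO^{[p]})\in\HH^{2p-2}(\Hilb^p(\BA^2))$, which restricts to $\eta^\circ$. By Theorem~\ref{thmB} with $r=1$, the rational cohomology in this degree comes only from $\lambda=(p)$. So $\eta$ is torsion over $U$. Hence $\theta(\eta)\in\HH^{2p-2}(Q)$ is torsion on $Q^*$, and it restricts to $\pi^*\eta^\circ$ on $Q^\circ$. This contradicts Lemma~\ref{lem:p}.
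\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Theorem~\ref{thm:pure} gives (2)$\Rightarrow$(1).

Suppose that a prime $p\leq n$ is not invertible in $\Lambda$, and that $\CF_{n,0,\SE}$ is pure for some $\SE$ of rank at least $2$. Then $\Lambda\subset\Zp$, so we may assume $\Lambda=\Zp$ by (W4). Lemma~\ref{lem:descent} with $\tau=((p,1^{n-p}),0)$ now contradicts Proposition~\ref{prop:p}(2). This shows that (1) forces $n!\in\Lambda^\times$, and it proves the last assertion of the theorem.

Next assume (1), and fix $s\in\Sigma$. The group $G_s$ acts faithfully on the tangent plane, so every irreducible representation occurs in a tensor power of it. A suitable sum $\SE$ of tensor powers of $T_\CS$ therefore has a fibre $W_s$ as in Proposition~\ref{prop:group}. Choose $\beta_s$ as in that proposition, and put $\beta_{s'}=0$ for $s'\neq s$. Apply Lemma~\ref{lem:descent} with $\lambda=(1^{n-1})$ and $a_s=1$. Proposition~\ref{prop:group} shows that $G_s$ is cyclic and $|G_s|\in\Lambda^\times$.

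The last argument uses only Chern classes, (W1), (W2), and the stability of purity under smooth pullback. All of these are available for mixed Hodge modules \cite{Sa}. So Hodge-theoretic purity also forces $G_s$ to be cyclic.
\end{proof}

\subsection{Torsion in the cohomology of Quot schemes}
To pass from $p$ points to $n$ points, we use a correspondence that adds points. The argument is modelled on the transfer argument in homological stability \cite{McD}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $Q_k=\Quot_{k,r}$, and use coefficients in $\Zp$. By the universal coefficient theorem, $\HH_c^*(Q_k)$ has torsion if and only if $\HH_*^{\mathrm{BM}}(Q_k)$ does. For $k<p$, both are torsion-free by the Betti realization of Theorem~\ref{thmB}. By Proposition~\ref{prop:p}(1), there is a nonzero torsion class $\xi\in\HH_*^{\mathrm{BM}}(Q_p)$. Let $n=p+m$ with $m\geq1$. We construct a nonzero torsion class on $Q_n$.

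The universal kernel $\mathscr K$ on $Q_p\times\BA^2$ is flat over $Q_p$, and its fibres have projective dimension at most $1$. So it has a resolution $0\to F_1\to F_0\to\mathscr K\to0$ by vector bundles, where $F_0$ is a sum of $b$ copies of a line bundle pulled back from $Q_p$. The relative Quot scheme of length $m$ quotients $F_0\to\SQ'$ is $Q_p\times\Quot_{m,b}$. The composite $F_1\to\SQ'$ defines a section of the vector bundle $\mathrm{pr}_*(F_1^\vee\otimes\SQ')$ on it. The zero locus $R$ of this section parametrizes flags $K'\subset K\subset\OO^{\oplus r}$ of colengths $n$ and $p$. The map $f\colon R\to Q_n$ that remembers $K'$ is proper. Let $e$ be the localized Euler class of the section, and put
\[
\xi_n=f_*\big(e\cap(\xi\times[\Quot_{m,b}])\big)\in\HH^{\mathrm{BM}}_*(Q_n).
\]
Here $[\Quot_{m,b}]$ is the fundamental class of the closure of the locus of quotients supported at $m$ distinct points. The class $\xi_n$ is torsion, and it remains to show that it is nonzero.

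For an open ball $B\subset\BC^2$, let $Q_k(B)\subset Q_k$ be the open set of quotients supported in $B$. Scaling about the centre of $B$ identifies the complement of $Q_k(B)$ with the product of a compact space and $[1,\infty)$. So restriction to $Q_k(B)$ is an isomorphism in Borel--Moore homology. Choose disjoint balls $B_0,\dots,B_m$, and consider the open set
\[
\Omega=Q_p(B_0)\times\prod_{j=1}^mQ_1(B_j)\subset Q_n,\qquad Q_1(B_j)=B_j\times\BP^{r-1}.
\]
Then $f^{-1}(\Omega)$ is a disjoint union of open pieces $R_I$, where $I\subset\{1,\dots,m\}$ is the set of $j$ for which the support of $\OO^{\oplus r}/K$ meets $B_j$. The contribution of $R_I$ to $\xi_n|_\Omega$ is a linear function of the restriction of $\xi$ to
\[
\Omega_I=Q_{p-|I|}(B_0)\times\prod_{j\in I}Q_1(B_j)\subset Q_p.
\]

If $I\neq\emptyset$, then $p-|I|<p$, and $\HH_*^{\mathrm{BM}}(\Omega_I)$ is torsion-free by the K\"unneth formula. So $\xi|_{\Omega_I}=0$, and $R_I$ contributes nothing.

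If $I=\emptyset$, then $f$ maps $R_I$ isomorphically onto $\Omega$, and $\mathscr K=\OO^{\oplus r}$ on $B_1,\dots,B_m$. Near $R_\emptyset$, the section cuts out a linear subspace $\BP^{r-1}\subset\BP^{b-1}$ over each point of each $B_j$, transversally in every fibre over $Q_p(B_0)$. We conclude that
\[
\xi_n|_\Omega=\xi|_{Q_p(B_0)}\times\Big[\prod_{j=1}^m(B_j\times\BP^{r-1})\Big],
\]
which is nonzero by the K\"unneth formula.

Finally, a variety with an affine paving has torsion-free Borel--Moore homology. The last assertion therefore follows from the case $p=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem{BR} S.~Beentjes and A.~T. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28} (2021).

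\bibitem{BLZ} P.~Blagojevi\'c, W.~L\"uck and G.~Ziegler, \emph{Equivariant topology of configuration spaces}, J. Topol. \textbf{8} (2015); arXiv:1207.2852.

\bibitem{BI} M.~Bondarko and M.~Ivanov, \emph{On Chow weight structures for cdh-motives with integral coefficients}, St. Petersburg Math. J. \textbf{27} (2016); arXiv:1506.00631.

\bibitem{BSV} T.~Bozec, O.~Schiffmann and E.~Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem{BM} T.~Braden and C.~Mautner, \emph{Perverse sheaves on symmetric products of the plane}, preprint (2022).

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Vol. (2015).

\bibitem{Co} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

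\bibitem{dCM1} M.~de Cataldo and L.~Migliorini, \emph{The Chow groups and the motive of the Hilbert scheme of points on a surface}, J. Algebra \textbf{251} (2002).

\bibitem{dCM2} M.~de Cataldo and L.~Migliorini, \emph{The Chow motive of semismall resolutions}, Math. Res. Lett. \textbf{11} (2004).

\bibitem{Gao} S.~Gao, \emph{Total cohomology of Hilbert schemes of orbisurfaces I: Reduction to stacky loci}, arXiv:2610.15688.

\bibitem{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993).

\bibitem{JKMRS} S.~Jindal, A.~Kaushik, S.~Monavari, A.~T. Ricolfi and S.~Schlegel Mejia, \emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{McD} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975).

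\bibitem{Moz} S.~Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting}, in: Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.

\bibitem{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra \textbf{31} (2003).

\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem{Tu} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. \textbf{161} (2025).

\bibitem{Wi} J.~Wildeshaus, \emph{Intermediate extension of Chow motives of Abelian type}, Adv. Math. \textbf{305} (2017).

\end{thebibliography}
\end{document}
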